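\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[top=21mm, bottom=22mm, left=21mm, right=21mm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}

\title{Triangle-free box graphs of large chromatic number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Tomon recently found triangle-free intersection graphs of $n$ boxes in $\mathbb{R}^3$ with independence number $O(n\log\log n/\log n)$. We give a short proof of this theorem. We start from one cube and repeat a single operation, which places copies of the current family along a diagonal and splits some of the boxes in two.
\end{abstract}

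\section{Introduction}

How many colors does a triangle-free graph need if it comes from geometry? For intersection graphs of axis-parallel rectangles in the plane, Asplund and Gr\"unbaum \cite{AG} showed in 1960 that six are enough. Five years later, Burling \cite{Burling} discovered that no constant suffices for axis-parallel boxes in $\mathbb{R}^3$. His families of $n$ boxes need $\Theta(\log\log n)$ colors, whereas $O(\log n)$ colors are always enough, see \cite{TomBox}.

One may also ask for the stronger property that every independent set is small. Walczak \cite{Walczak} turned Burling's graphs into triangle-free intersection graphs of $n$ segments with independence number $o(n)$, and asked if this is possible for boxes. Tomon \cite[Theorem 1.1]{Tomon} gave a positive answer, which also determines the largest chromatic number up to a factor of $O(\log\log n)$.

\begin{theorem}[Tomon]\label{thm:main}
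There are arbitrarily large $n$ for which some family of $n$ boxes in $\mathbb{R}^3$ has a triangle-free intersection graph $G$ with
$$\alpha(G)=O\left(\frac{n\log\log n}{\log n}\right),\quad\text{and hence}\quad\chi(G)\geq \frac{n}{\alpha(G)}=\Omega\left(\frac{\log n}{\log\log n}\right).$$
\end{theorem}

The proof in \cite{Tomon}, which is the only one we know of, first defines a graph on strings and bounds its independence number with a lemma on sign-patterns. The main work is then to represent this graph by boxes. Their coordinates are built from two opposite base-$10s$ readings of a string over $s$ letters, and the intersections are determined by a separate case analysis on each axis. Tomon remarks that it is unclear why such a representation should be expected to exist.

Here we build the boxes recursively, and read off everything from one step of the recursion, shown in Figure~\ref{fig:step}. No digit expansions, numerical estimates on coordinates or sign-patterns are needed. The resulting graphs turn out to be Tomon's, up to taking disjoint copies, so the contribution of this note is the recursion and the proof it gives. The marked boxes that drive the recursion are modeled on the \emph{probes} of Burling's construction, as presented by Pawlik et al.\ \cite{Pawlik}. The idea of measuring independent sets against the number of probes is Walczak's \cite{Walczak}.

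\bigskip
\noindent
\textbf{Organization.} Section~\ref{sect:proof} contains the whole proof, which uses no outside results. It closes with a comparison to earlier constructions.

\section{Box-intersection graphs by recursion}\label{sect:proof}

All boxes are closed, axis-parallel, and have non-empty interior. We apply graph terminology to a family of boxes through its intersection graph. Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:param}
For all integers $k\geq 0$ and $s\geq 1$, there is a triangle-free family of $(k+1)s^k$ boxes in $\mathbb{R}^3$ whose independence number is at most $s^k+ks^{k-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:param}]
Taking $k=s$, we get $n=(s+1)s^s$ boxes with independence number at most $2s^s=2n/(s+1)$. As $\log n=(1+o(1))s\log s$, we have $s=(1+o(1))\log n/\log\log n$.
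\end{proof}

The \emph{shadow} of a box $X\times Y\times Z$ is the rectangle $X\times Y$, and its \emph{height} is the interval $Z$. Consider a finite family of boxes with shadows in $[0,1]^2$, some of which are \emph{marked}. We call the family \emph{good} if it is triangle-free and
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] every marked box has a shadow of the form $[a,1]\times[0,b]$;
\item[(b)] the heights of the marked boxes are pairwise disjoint;
\item[(c)] if a box meets a marked box $M$, then its height contains the height of $M$.
\end{enumerate}

\begin{lemma}\label{lemma:step}
Let $\cF$ be a good family of $n$ boxes, $m$ of which are marked, and let $s\geq 1$. Then there is a good family $\cF'$ of $s(n+m)$ boxes, $sm$ of which are marked, such that $\alpha(\cF')\leq s\alpha(\cF)+m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:param} given Lemma~\ref{lemma:step}]
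A single marked unit cube is a good family with $n=m=\alpha=1$. Each use of the lemma multiplies $m$ by $s$, increases $n/m$ by $1$, and increases $\alpha/m$ by at most $1/s$. After $k$ uses, we have $m=s^k$, $n/m=k+1$ and $\alpha/m\leq 1+k/s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:step}]
Choose $0<p_1<q_1<\dots<p_s<q_s<1$. For $t=1,\dots,s$, let $\cF_t$ be the copy of $\cF$ obtained by shrinking the shadows homothetically from $[0,1]^2$ to the square $S_t=[p_t,q_t]^2$, while keeping all heights. The unmarked boxes of $\cF_1,\dots,\cF_s$ are put in $\cF'$ unchanged, and we call them \emph{old}.

Now let $M\in\cF$ be marked, with height $J$. Choose disjoint closed intervals $J_0,J_1,\dots,J_s\subset J$ of positive length, listed in increasing order, and let $K_t$ be the convex hull of $J_0\cup\dots\cup J_{t-1}$. By (a), the copy of $M$ in $\cF_t$ has the form $M_t=[a_t,q_t]\times[p_t,b_t]\times J$. In its place, we put two \emph{new} boxes in $\cF'$:
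$$P_t(M)=[a_t,1]\times[0,b_t]\times J_t\qquad\text{and}\qquad V_t(M)=[a_t,q_t]\times[0,b_t]\times K_t.$$
The marked boxes of $\cF'$ are the boxes $P_t(M)$. Thus $\cF'$ has $s(n+m)$ boxes, and $sm$ of them are marked.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1, every node/.style={font=\small}]
\foreach \t/\sh in {1/0,2/4.7,3/9.4}{
  \begin{scope}[shift={(\sh,0)}]
    \pgfmathsetmacro{\ct}{1.3*\t-0.6}
    \filldraw[fill=blue!20,draw=blue] (\ct,0) rectangle (4,\ct);
    \foreach \u in {1,2,3}{
      \pgfmathsetmacro{\cu}{1.3*\u-0.6}
      \ifnum\u>\t
        \filldraw[fill=red!35,draw=red,fill opacity=0.6] (\cu,0) rectangle (\cu+0.5,\cu);
        \node at (\cu+0.25,\cu-0.8) {$V_{\u}$};
      \fi
      \draw[dashed] (\cu-0.5,\cu-0.5) rectangle (\cu+0.5,\cu+0.5);
      \filldraw[fill=gray,fill opacity=0.5] (\cu-0.3,\cu-0.2) rectangle (\cu+0.2,\cu+0.3);
    }
    \draw (0,0) rectangle (4,4);
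    \node at (0.6+\t,0.35) {$P_{\t}$};
    \node at (2,-0.35) {$z\in J_{\t}$};
  \end{scope}
}
\end{tikzpicture}
\end{center}
\vspace{-12pt}
\caption{Horizontal sections of the new boxes arising from one marked box $M$, for $s=3$. The dashed squares are $S_1,S_2,S_3$, and the gray boxes are the copies of a neighbor of $M$.}
\label{fig:step}
\end{figure}

The next claim says that the step replaces each $M_t$ by two twins, and joins the twins coming from $M$ by a half graph.

\begin{claim}\label{claim:edges}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] The old neighbors of $P_t(M)$, and also those of $V_t(M)$, are exactly the neighbors of $M_t$ in $\cF_t$.
\item[(ii)] Two new boxes meet if and only if they are $P_t(M)$ and $V_u(M)$ for some $M$ and some $t<u$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The shadows of both boxes lie in the quadrant $\{x\geq p_t,\ y\leq q_t\}$, which misses $S_u$ for every $u\neq t$. Inside $S_t$ they coincide with the shadow of $M_t$, and both heights lie in $J$. So an old box meeting either of them belongs to $\cF_t$ and meets $M_t$. Conversely, a neighbor of $M_t$ in $\cF_t$ is old by (b), and its height contains $J$ by (c), so it meets both boxes.

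(ii) By (b), new boxes arising from different marked boxes have disjoint heights. For a fixed $M$, the boxes $P_t(M)$ have pairwise disjoint heights, and the boxes $V_t(M)$ have pairwise disjoint shadows. Finally, $J_t$ meets $K_u$ exactly when $t<u$, and then the shadows of $P_t(M)$ and $V_u(M)$ share the point $(q_u,0)$.
\end{proof}

\begin{claim}
$\cF'$ is good.
\end{claim}

\begin{proof}
Properties (a) and (b) hold by construction. A neighbor of $P_t(M)$ is either old, with height containing $J$, or is $V_u(M)$ with $u>t$, whose height $K_u$ contains $J_t$. This gives (c).

By (i), a triangle with at most one new box would give a triangle in some $\cF_t$. By (ii), two new boxes of a triangle must be $P_t(M)$ and $V_u(M)$ with $t<u$. The third box cannot be new, since (ii) shows that the new boxes induce a bipartite graph. It cannot be old either, since by (i) it would lie in both $\cF_t$ and $\cF_u$.
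\end{proof}

\begin{claim}\label{claim:alpha}
$\alpha(\cF')\leq s\alpha(\cF)+m$.
\end{claim}

\begin{proof}
Let $I\subset\cF'$ be independent. For each marked $M\in\cF$, there is at most one $t$ such that $I$ contains both $P_t(M)$ and $V_t(M)$: if $t<u$ were two such indices, then $I$ would contain the intersecting boxes $P_t(M)$ and $V_u(M)$. Hence, after discarding at most $m$ boxes, $I$ contains at most one box from each pair of twins. Replace every remaining $P_t(M)$ or $V_t(M)$ by $M_t$. This preserves the number of boxes, and by (i) and (b) it yields an independent set in each of $\cF_1,\dots,\cF_s$. So $|I|-m\leq s\alpha(\cF)$.
\end{proof}

The last two claims prove the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\noindent
\textbf{Discussion.} Burling's recursion spends a separate copy of the previous family on each probe, so the number of boxes is roughly squared in every step. In Lemma~\ref{lemma:step}, the same $s$ copies serve all marked boxes at once, since different marked boxes are processed at disjoint heights. This is why the size grows only by a factor of about $s$ per step.

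To compare with \cite{Tomon}, label the boxes after $k$ steps by pairs $(x,i)$, where $x\in\{1,\dots,s\}^k$ and $0\leq i\leq k$, so that the marked boxes are those with $i=0$. The initial cube gets the empty string. In each step, the $t$-th copy of an unmarked box $(x,i)$ is labeled $(tx,i+1)$, where $tx$ denotes concatenation. For $M=(x,0)$, the boxes $P_t(M)$ and $V_t(M)$ are labeled $(tx,0)$ and $(tx,1)$. Induction and Claim~\ref{claim:edges} show that the edges are exactly the pairs $(x,i),(y,j)$ such that $i<j$, $x_j<y_j$, and $x,y$ agree in all other coordinates. The graph of \cite[Section 3]{Tomon} with parameters $r=k+1$ and $s$ consists of $s$ disjoint copies of this one. Lemma~\ref{lemma:step} therefore explains why that graph is a box graph, and it also supplies the three-dimensional representation used for the higher-dimensional result \cite[Theorem 1.2]{Tomon}. Under this identification, Claim~\ref{claim:alpha} is a recursive form of the count for superline-graphs, which goes back to Codenotti, Pudl\'ak and Resta \cite{CPR} and is recalled in \cite{Tomon}.

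\end{document}
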